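\documentclass[preprint,secnumarabic,amsmath,amssymb,nobibnotes,aps,prd]{revtex4-1}
\usepackage{bm}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\pin}{\psi_{\rm in}}
\newcommand{\pout}{\psi_{\rm out}}
\begin{document}
\title{Impulsive gravitational waves of massless particles moving through radiation in extended theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the field of a massless particle moving through arbitrary weak gravitational radiation, in all theories whose Lagrangian is a smooth function $F$ of the scalar curvature and the Gauss-Bonnet and Pontryagin invariants, with minimal or nonminimal coupling to matter. Without radiation, the Aichelburg-Sexl wave is known to be admitted whenever $F(0)=0$, with the general relativistic profile. To first order in the radiation, and exactly in the momentum of the particle and the couplings, we prove that the impulsive limit exists if and only if the Hessian of $F$ obeys one further algebraic condition. When it holds, we find the solution, which can involve three different profiles. When it fails, the particle sweeps away at least one polarization. For modified Gauss-Bonnet gravity we go to higher orders and show that the limit is singular in every analytic model other than general relativity.
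\end{abstract}
\maketitle

\section{Introduction}
Many extensions of general relativity replace the Einstein-Hilbert Lagrangian by a function of a few curvature invariants. The best known are $f(R)$ gravity and modified Gauss-Bonnet, or $\cF(\cG)$, gravity \cite{no}; see Ref.~\cite{rev} for a review. The Pontryagin invariant $\cP$ can be included as well \cite{jp,ms}, and the curvature can be coupled nonminimally to matter \cite{ber}.

Mohseni \cite{moh} proposed to test such models by asking whether they admit the impulsive wave of a massless particle, the Aichelburg-Sexl (AS) solution \cite{as}. For minimal and nonminimal $f(R)$ and $\cF(\cG)$ gravity he found that the Lagrangian must vanish at zero curvature, and that the profile is then proportional to the general relativistic one. He left particles in curved backgrounds as an open problem. The profile equation is now known for every metric theory \cite{hs,cl,kmpp}, and many models have been worked out \cite{oik,kmdk}. The most recent account, by Lousto \cite{lou}, stresses that the profile depends only on the spin-two propagator in flat space. The profile therefore cannot separate any of the above theories from general relativity.

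More is learned when a second wave crosses the shock \cite{dth,cemz}. Characteristics in theories with quartic curvature terms were studied in Refs.~\cite{gk,bcdo}, and the eikonal mixing of gravitons with a scalar coupled to $\cG$ and $\cP$ was computed in Ref.~\cite{sstt}. Closest to our work, Chen, de Rham, Margalit and Tolley \cite{cdmt} reduced perturbations of pp-waves in higher dimensions to Schr\"odinger equations. For the tensor modes, in a truncated derivative expansion, they found a term quadratic in the profile, and they concluded that an unsmoothed shock lies outside the range of an effective field theory. Senovilla \cite{sen} has shown that distributional junction conditions single out general relativity and $f(R)$ gravity as theories allowing curvature shells. These arguments show where an expansion or a distributional product breaks down. They do not say whether the solutions converge as a pulse shrinks to a shock, or to what.

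The aim of this work is to answer that question for all $F(R,\cG,\cP)$ theories. We let the particle move in a background curved by arbitrary weak radiation; Ref.~\cite{moh} is the case of no radiation. We obtain a necessary and sufficient condition for the impulsive wave to be admitted, Eq.~(\ref{crit}), which is strictly stronger than the known one. We also find the outgoing wave, both when the condition holds and when it fails. No expansion in the couplings or in the momentum of the particle is made, and the perturbation of the source is included.

We first review the AS solution. We then reduce the field equations of the general theory to one master equation and take its impulsive limit, and finally we turn to specific models.

\section{The Aichelburg-Sexl solution}
We set $8\pi G=c=1$ and write the pp-wave metric as
\begin{equation}\label{pp}
ds^2=-2\,du\,dv+K(u,x)\,du^2+dx^idx^i,\qquad i=1,2,
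\end{equation}
with polar coordinates $(r,\theta)$ in the $x$ plane. The nonzero Christoffel symbols are $\Gamma^i_{uu}=\Gamma^v_{ui}=-\frac12\partial_iK$ and $\Gamma^v_{uu}=-\frac12\partial_uK$. Hence $\partial_v$ is parallel, and the $\partial_i$ are parallel up to multiples of $\partial_v$. The independent curvature components are
\begin{equation}\label{curv}
R_{uiuj}=-\tfrac12\partial_i\partial_jK=W_{ij}+\tfrac12R_{uu}\delta_{ij},
\end{equation}
with $W_{ij}$ traceless. On scalars proportional to $e^{-ikv}$,
\begin{equation}\label{box}
\square=2ik\partial_u+\nabla_T^2+k^2K,\qquad \nabla_T^2=\partial_i\partial_i .
\end{equation}

For null dust with $T_{uu}=\rho$, the Einstein equation is $\nabla_T^2K=-2\rho$. We represent a particle of momentum $p>0$ by a short, thin beam,
\begin{equation}\label{beam}
\rho=\delta_\epsilon(u)\rho_0(r),\qquad \delta_\epsilon(u)=\epsilon^{-1}m(u/\epsilon).
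\end{equation}
Here $m\geq0$ is any smooth function supported in $[0,1]$ with unit integral, and $\rho_0$ is smooth on the plane, is supported in $r\leq r_0$, and has integral $p$. Then $K=\delta_\epsilon(u)\kappa(r)$, and outside the beam
\begin{equation}\label{AS}
\kappa=-\frac p\pi\ln r,\qquad (W_{11},W_{12})=-\delta_\epsilon\,\omega\,(\cos2\theta,\sin2\theta),\qquad \omega=\frac{p}{2\pi r^2}.
\end{equation}
The limit $\epsilon,r_0\to0$ gives the AS profile $K_{AS}=-(p/\pi)\delta(u)\ln r$. A test wave crossing it is multiplied by $e^{ik\kappa/2}$, that is, shifted by $\kappa/2$ in $v$ \cite{dth}.

\section{Gravitational waves in nonminimal $F(R,\cG,\cP)$ gravity}
Consider the action
\begin{equation}\label{action}
S=\int\sqrt{-g}\,\bigl[F(R,\cG,\cP)+H(R,\cG,\cP){\mathcal L}_m\bigr]d^4x,\qquad
{\mathcal L}_m=-\tfrac12\sigma\,g^{\mu\nu}\partial_\mu U\partial_\nu U ,
\end{equation}
where the fields $\sigma$ and $U$ describe null dust \cite{bk}. We assume that $F$ and $H$ are smooth near the origin, with $F_R(0)>0$ and $H(0)>0$. All four classes of theories treated in Ref.~\cite{moh} have this form. The change of variable $\rho=H\sigma$ removes $H$ from the action, so everything below holds equally for minimal and nonminimal coupling.

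We write $(I_1,I_2)=(\cG,\cP)$ as $I_A=X^A_{\mu\alpha\nu\beta}R^{\mu\alpha\nu\beta}$, where
\begin{align*}
X^1_{\mu\alpha\nu\beta}&=R_{\mu\alpha\nu\beta}+R_{\alpha\nu}g_{\mu\beta}+R_{\mu\beta}g_{\alpha\nu}-R_{\alpha\beta}g_{\mu\nu}-R_{\mu\nu}g_{\alpha\beta}
+\tfrac12R(g_{\mu\nu}g_{\alpha\beta}-g_{\mu\beta}g_{\alpha\nu}),\\
X^2_{\mu\alpha\nu\beta}&=\tfrac12R_{\mu\alpha}{}^{\gamma\delta}\varepsilon_{\gamma\delta\nu\beta}.
\end{align*}
Both tensors obey $\nabla^\beta X^A_{\mu\alpha\nu\beta}=0$. With $F_A=\partial F/\partial I_A$ and summation over $A$, the field equation is
\begin{multline}\label{field}
2F_RG_{\mu\nu}+2(g_{\mu\nu}\square-\nabla_\mu\nabla_\nu)F_R+(RF_R+I_AF_A-F)g_{\mu\nu}\\
+8\nabla^\alpha\bigl(X^A_{(\mu|\alpha|\nu)\beta}\nabla^\beta F_A\bigr)=\rho\,\partial_\mu U\partial_\nu U .
\end{multline}
The dust obeys $(\nabla U)^2=0$ and $\nabla^\mu(\rho\nabla_\mu U)=0$.

All three invariants vanish for the metric (\ref{pp}). With $U=u$, Eq.~(\ref{field}) thus reduces to
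\begin{equation}\label{old}
F(0)=0,\qquad 2F_R(0)\nabla_T^2K=-2H(0)\sigma ,
\end{equation}
which reproduces the conditions and proportionality factors of Ref.~\cite{moh}. From now on we assume $F(0)=0$ and normalize the action so that $2F_R(0)=1$. The background is then that of Sec.~2.

We now add the radiation. Let $h_{\mu\nu}$, $\delta\rho$ and $\delta U$ be a linear perturbation proportional to $e^{-ikv}$, with $k\neq0$. Modes with $k=0$ travel with the particle and do not cross it. The theory enters through the Hessian of $F$ at the origin,
\[
a=F_{RR}(0),\qquad b_A=F_{RA}(0),\qquad c_{AB}=F_{AB}(0),
\]
in the combinations
\begin{equation}\label{aux}
\phi=2\delta F_R=2(a\,\delta R+b_A\delta I_A),\qquad \chi_A=\delta F_A=b_A\delta R+c_{AB}\delta I_B .
\end{equation}
Put $q_{\mu\nu}=h_{\mu\nu}+\phi g_{\mu\nu}$. A gauge transformation adds $\partial_v\xi_\mu+\partial_\mu\xi_v$ to $q_{v\mu}$, so for $k\neq0$ we can impose $q_{v\mu}=0$. The dust equations then give $\delta U=0$ and $\delta\rho=(\phi-q/2)\rho$, where $q=q_{ii}$. Since $\delta G_{\mu\nu}[\phi g]=(g_{\mu\nu}\square-\nabla_\mu\nabla_\nu)\phi$, the linearization of Eq.~(\ref{field}) is
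\begin{equation}\label{lin}
\delta G_{\mu\nu}[q]=-8Y_{\mu\nu}-\tfrac12q\rho\,\partial_\mu u\,\partial_\nu u,\qquad
Y_{\mu\nu}=\nabla^\alpha\bigl(X^A_{(\mu|\alpha|\nu)\beta}\nabla^\beta\chi_A\bigr).
\end{equation}
On the background, the $X^A$ have only $uiuj$ components, up to their antisymmetries. The parts symmetric in $ij$ are
\[
X^1_{ij}=W_{ij}-\tfrac12\rho\,\delta_{ij},\qquad X^2_{ij}=\widetilde W_{ij}=\varepsilon_{jk}W_{ik},
\]
which fixes our orientation. By the remark after Eq.~(\ref{pp}), $Y_{v\mu}=0$ and $Y_{ij}=-k^2\chi_AX^A_{ij}$. In particular $Y^\mu{}_\mu=k^2\rho\chi_1$.

To evaluate the left-hand side of Eq.~(\ref{lin}) we use
\[
\delta R_{\mu\nu}[q]=-\tfrac12\square q_{\mu\nu}-R_{\mu\alpha\nu\beta}q^{\alpha\beta}+R^\alpha{}_{(\mu}q_{\nu)\alpha}
+\nabla_{(\mu}D_{\nu)}-\tfrac12\nabla_\mu\nabla_\nu q ,
\]
where $D_\nu=\nabla^\mu q_{\mu\nu}$ has the components
\begin{equation}\label{D}
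D_v=0,\qquad D_i=-\partial_vq_{ui}+\partial_jq_{ij},\qquad D_u=-\partial_vq_{uu}+\partial_jq_{uj}.
\end{equation}
The curvature terms contribute only to the $uu$ component, and $\square$ acts on $q_{ij}$ as on scalars. The $vv$, $vi$ and $vu$ components of the trace-reversed Eq.~(\ref{lin}) give, in turn,
\begin{equation}\label{con}
q=0,\qquad D_i=0,\qquad \partial_vD_u=-8k^2\rho\chi_1 ,
\end{equation}
and the $ij$ components give
\begin{equation}\label{ten}
\square q_{ij}=-16k^2\bigl(\chi_1W_{ij}+\chi_2\widetilde W_{ij}\bigr).
\end{equation}
These components determine the trace, $\delta R[q]=8k^2\rho\chi_1$. The perturbation of the physical scalar curvature is therefore
\begin{equation}\label{sca}
\delta R=8k^2\rho\chi_1+3\square\phi .
\end{equation}
In $\delta I_A$, the terms with two background curvatures vanish, because they contain four factors of $\partial_\mu u$ and only one $h_{\mu\nu}$. Hence
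\begin{equation}\label{dI}
\delta I_A=8X^A_{ij}\,\delta R_{vivj},\qquad \delta R_{vivj}=\tfrac12k^2(q_{ij}-\phi\delta_{ij}).
\end{equation}

We collect the unknowns and the coefficients in the three-vectors
\begin{gather*}
\psi=(q_{11},q_{12},\sqrt3\,\phi),\qquad e_3=(0,0,1),\\
w_1=\Bigl(W_{11},W_{12},\frac{\rho}{2\sqrt3}\Bigr),\qquad w_2=(W_{12},-W_{11},0),\qquad n=e_3-16\sqrt3\,k^2b_Aw_A .
\end{gather*}
The vector $\psi$ is gauge invariant. Indeed, it is equivalent to $\delta R_{vivj}$, and the background curvature is annihilated by $\partial_v$. With $\zeta=\delta R/\sqrt3$, Eqs.~(\ref{ten})--(\ref{dI}) read $\square\psi=\zeta e_3-16k^2\chi_Aw_A$ and $\delta I_A=8k^2w_A\cdot\psi$. Inserting Eq.~(\ref{aux}), we obtain the master equation
\begin{equation}\label{master}
\square\psi+128k^4c_{AB}\,w_A(w_B\cdot\psi)=\zeta\,n,\qquad n\cdot\psi=6a\,\zeta .
\end{equation}
It holds both inside and outside the beam.

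Conversely, every solution of Eq.~(\ref{master}) gives a solution of all the linearized equations. Set $\chi_A=\sqrt3\,b_A\zeta+8k^2c_{AB}w_B\cdot\psi$, $\delta U=0$ and $\delta\rho=\phi\rho$, and solve Eqs.~(\ref{D}) and (\ref{con}) algebraically for $q_{22}$, $q_{ui}$ and $q_{uu}$. Then Eqs.~(\ref{sca}) and (\ref{dI}) show that Eq.~(\ref{aux}) holds. The residual $Z_{\mu\nu}$ of the linearized field equation thus has $Z_{v\mu}=Z_{ij}=0$. It is also conserved, by the Bianchi identity and the dust equations. This gives $\partial_vZ_{ui}=0$ and then $\partial_vZ_{uu}=0$, so $Z_{\mu\nu}=0$.

\section{The impulsive limit}
The background is flat outside $0\leq u\leq\epsilon$. There Eq.~(\ref{master}) describes two graviton polarizations and, if $a\neq0$, a scalar of squared mass $1/(6a)$. Let $\pin$ and $\pout$ be the values of $\psi$ at $u=0$ and $u=\epsilon$. The incoming wave is any element of $L^2(d^2x)$, with vanishing third component if $a=0$. We say that a theory \emph{admits the AS wave in the presence of radiation} if $F(0)=0$ and, for all $k\neq0$ and all $\pin$, the wave $\pout$ converges in $L^2$ as $\epsilon,r_0\to0$. The squared $L^2$ norm is the conserved flux of Eq.~(\ref{master}) through the planes of constant $u$.

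We first specify the solutions at fixed $\epsilon$ and $r_0$. Let
\[
L=\square+128k^4c_{AB}\,w_Aw_B^T-\frac{nn^T}{6a},
\]
with the last term omitted if $a=0$. For $a\neq0$, Eq.~(\ref{master}) is the Schr\"odinger equation $L\psi=0$, with a real symmetric potential. For $a=0$ and $b=0$, it is such an equation for the first two components. The substitution
\begin{equation}\label{shift}
\psi=e^{ik\Theta\kappa/2}\hat\psi,\qquad \Theta(u)=\int_0^u\delta_\epsilon ,
\end{equation}
turns $\square$ into $2ik\partial_u+(\nabla_T+\frac i2k\Theta\nabla_T\kappa)^2$. All coefficients are then smooth and bounded, so the Hamiltonians are self-adjoint on the fixed Sobolev space $H^2$ and generate a unique unitary evolution \cite{kato}. The solutions satisfy
\begin{equation}\label{weak}
\|\psi(u)\|,\ \|\pout\|\leq\|\pin\|,\qquad
2ik\bigl[\langle\eta(\epsilon),\pout\rangle-\langle\eta(0),\pin\rangle\bigr]=-\int_0^\epsilon\langle L\eta,\psi\rangle\,du
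\end{equation}
for all smooth $\eta$ of compact support in $x$. If $a=0$, both $\psi$ and $\eta$ are orthogonal to $n$.

In the remaining case, $a=0$ and $b\neq0$, the vector $n$ may vanish inside the beam. We then take Eq.~(\ref{weak}), with $n\cdot\psi=n\cdot\eta=0$, as the definition of a solution. One exists, namely a weak limit of the unitary solutions as $a\to0$: for $\eta$ orthogonal to $n$ the identity does not involve $a$, and for general $\eta$ it gives $\int\langle nn^T\eta,\psi\rangle du=O(a)$. Only Eq.~(\ref{weak}) is used below, so the conclusions hold for every solution.

Outside the beam $w_A=\delta_\epsilon\omega e_A$, where $e_1=-(\cos2\theta,\sin2\theta,0)$ and $e_2=(-\sin2\theta,\cos2\theta,0)$. These are the plus and cross polarizations relative to the radial direction. We introduce a matrix $E$ whose columns are an orthonormal basis of the allowed values of $\psi$, and two constant symmetric matrices $B$ and $\Delta$.

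(I) If $a\neq0$, then $E=(e_1,e_2,e_3)$ and
\begin{equation}\label{I}
B=\frac{8}{\sqrt3\,a}\begin{pmatrix}0&b\\ b^T&0\end{pmatrix},\qquad
\Delta=\begin{pmatrix}c-bb^T/a&0\\0&0\end{pmatrix}.
\end{equation}

(II) If $a=0$ and $b=0$, then $E=(e_1,e_2)$, $B=0$ and $\Delta=c$.

(III) If $a=0$ and $b\neq0$, we apply a constant rotation to the index $A$ of $b_A$, $c_{AB}$ and $e_A$ so that $b=(|b|,0)$. Then $n=e_3-\tau e_1$ with $\tau=16\sqrt3\,k^2|b|\omega\delta_\epsilon\geq0$, and
\begin{equation}\label{III}
E=\Bigl(\frac{e_1+\tau e_3}{\sqrt{1+\tau^2}},\,e_2\Bigr),\qquad
B=\frac{8c_{12}}{\sqrt3\,|b|}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Delta=\begin{pmatrix}0&0\\0&c_{22}\end{pmatrix}.
\end{equation}

Let $s=u/\epsilon$ and $\Omega(r)=128k^4\omega^2$. In all three cases, the operator $M=E^TLE$ outside the beam is
\begin{equation}\label{M}
M=\epsilon^{-2}m^2\Omega\,\Delta+\epsilon^{-1}\bigl[2ik\partial_s+k^2m(\kappa+\omega B)\bigr]+\partial_r^2+r^{-1}\partial_r+M_0 ,
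\end{equation}
where $M_0$ differentiates only in $\theta$ and its coefficients are locally bounded uniformly in $\epsilon$. In cases (I) and (II) this follows by substitution. In case (III), the first column of $E$ rotates in the plane orthogonal to $e_2$, so $E^T\partial_uE=E^T\partial_rE=0$. Its angle $\vartheta=\arctan\tau$ obeys $r\partial_r\vartheta=-\sin2\vartheta$, so the transverse derivatives of $E$ are uniformly bounded. The $c_{11}$ term is a constant times $\sin^2\vartheta$. The $c_{12}$ term is $k^2\delta_\epsilon\omega B\sin\vartheta$, and $\tau(1-\sin\vartheta)\leq1$. This proves Eq.~(\ref{M}).

The terms of order $\epsilon^{-2}$ make this a semiclassical problem. We treat it by the WKB method, with a regularized corrector of the kind used in adiabatic theory \cite{ae}. For each eigenvalue $\lambda$ of $\Delta$, with spectral projector $\Pi_\lambda$, let $\Phi_\lambda(s,r)$ solve
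\begin{equation}\label{HJ}
2k\,\partial_s\Phi_\lambda+(\partial_r\Phi_\lambda)^2=\lambda m^2\Omega,\qquad \Phi_\lambda(0,r)=0 .
\end{equation}
For $\lambda=0$ we have $\Phi_0=0$. In general the characteristics obey $dr/ds=\partial_r\Phi_\lambda/k$. The one starting at radius $r_1$ is $r=r_1z(s,\mu)$, where
\[
\partial_s^2z=-\mu\,m^2z^{-5},\qquad z|_{s=0}=1,\qquad \partial_sz|_{s=0}=0,\qquad \mu=\frac{64\lambda k^2p^2}{\pi^2r_1^6}.
\]
Since $z=1$ for $\mu=0$, there is a $\mu_*>0$, depending only on $m$, such that $z\geq\frac12$ and $\partial r/\partial r_1=z-6\mu\partial_\mu z\geq\frac12$ for $|\mu|\leq\mu_*$ and $0\leq s\leq1$. The characteristics starting beyond
\begin{equation}\label{rstar}
r_*=\max\Bigl\{2r_0,\ \Bigl(\frac{64\|\Delta\|k^2p^2}{\pi^2\mu_*}\Bigr)^{1/6}\Bigr\}
\end{equation}
therefore neither cross nor enter the beam, and $\Phi_\lambda$ is smooth in the region they cover. At their end points,
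\begin{equation}\label{kick}
\partial_r\Phi_\lambda(1,r)=-kr_1\mu\int_0^1m^2z^{-5}ds\neq0\qquad\text{if }\lambda\neq0 .
\end{equation}

Let $y(x)$ be smooth with compact support in $r>r_*$. Along the characteristics we solve
\begin{equation}\label{tr}
\bigl[2ik\partial_s+2i(\partial_r\Phi_\lambda)\partial_r+i\nabla_T^2\Phi_\lambda+k^2m(\kappa+\omega\Pi_\lambda B\Pi_\lambda)\bigr]y_\lambda=0,
\qquad y_\lambda|_{s=0}=\Pi_\lambda y .
\end{equation}
The solution is smooth, has compact support, and stays in the range of $\Pi_\lambda$. Its norm is constant, because $k\partial_s|y_\lambda|^2+\nabla_T\cdot(|y_\lambda|^2\nabla_T\Phi_\lambda)=0$. For $\gamma>0$ define
\[
\eta=E\sum_\lambda e^{i\Phi_\lambda/\epsilon}(y_\lambda+\epsilon\tilde y_\lambda),\qquad
\tilde y_\lambda=-\frac{m}{m^2+\gamma^2}\,\frac{k^2\omega}{\Omega}\,(\Delta-\lambda)^{-1}(1-\Pi_\lambda)By_\lambda ,
\]
the inverse being taken on the range of $1-\Pi_\lambda$. When $M$ acts on the sum, the terms of order $\epsilon^{-2}$ cancel by Eq.~(\ref{HJ}). By Eq.~(\ref{tr}), those of order $\epsilon^{-1}$ leave
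\[
\epsilon^{-1}\sum_\lambda e^{i\Phi_\lambda/\epsilon}\,\frac{\gamma^2m}{m^2+\gamma^2}\,k^2\omega(1-\Pi_\lambda)By_\lambda ,
\]
and the fraction is at most $\gamma/2$. All other terms are bounded at fixed $\gamma$. Hence
\[
\int_0^\epsilon\|E^TL\eta\|\,du\leq C\gamma+C_\gamma\epsilon ,
\]
with constants independent of $\epsilon$, $r_0$ and the interior of the beam.

We insert $\eta$ in Eq.~(\ref{weak}), using $\psi=EE^T\psi$ on its support. The end values $\eta(0)=Ey$ and $\eta(\epsilon)$ do not depend on $\gamma$, since $m(0)=m(1)=0$. Letting $\epsilon\to0$ and then $\gamma\to0$, we find $\langle\eta(\epsilon),\pout\rangle\to\langle Ey,\pin\rangle$. Also $\|\eta(\epsilon)\|=\|y\|$ and $\|\pout\|\leq\|\pin\|$. Expanding $\|\pout-\eta(\epsilon)\|^2$ therefore gives
\begin{equation}\label{est}
\limsup_{\epsilon\to0}\Bigl\|\pout-E\sum_\lambda e^{i\Phi_\lambda/\epsilon}y_\lambda\big|_{s=1}\Bigr\|\leq\|\pin-Ey\| .
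\end{equation}

If $\pin$ is supported in $r\geq r_*$, the right-hand side can be made arbitrarily small. If $\Delta=0$, then $r_*\to0$ with $r_0$, so the same is true for every $\pin$. Equation~(\ref{tr}) with $\lambda=0$ integrates to an exponential. Each term with $\lambda\neq0$ keeps its norm but tends weakly to zero, by Eq.~(\ref{kick}) and an integration by parts in $r$. Thus $\|\pout\|\to\|\pin\|$, while the weak limit has norm $\|\Pi_0\pin\|$. Here $\Pi_0$ projects on the kernel of $\Delta$, and we identify $\psi$ with its components in the basis $E$. We have proved our main result.

\emph{The theory (\ref{action}) admits the AS wave in the presence of radiation if and only if}
\begin{equation}\label{crit}
F(0)=0\qquad\text{\emph{and}}\qquad\Delta=0 .
\end{equation}
\emph{In that case, for any shape of the beam and any relative rate at which $\epsilon,r_0\to0$,}
\begin{equation}\label{Smat}
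\pout\to\exp\Bigl[-\frac{ikp}{2\pi}\Bigl(\ln r-\frac{B}{2r^2}\Bigr)\Bigr]\pin\qquad\text{\emph{in }}L^2 .
\end{equation}
\emph{If $F(0)=0$ but $\Delta\neq0$, then for $\pin$ supported in $r\geq r_*$,}
\begin{equation}\label{pol}
\pout\to\exp\Bigl[-\frac{ikp}{2\pi}\Bigl(\ln r-\frac{\Pi_0B\Pi_0}{2r^2}\Bigr)\Bigr]\Pi_0\pin\qquad\text{\emph{weakly,}}
\end{equation}
\emph{and the convergence is in norm exactly when $\Pi_0\pin=\pin$.}

Equation (\ref{est}) shows where the missing flux goes. It leaves with radial momentum $\partial_r\Phi_\lambda/\epsilon$ at fixed $k$, so its wave vector becomes parallel to $du$. This part of the radiation is swept along with the particle.

\section{Gravitational waves in $f(R)$ and $F(R,\cG)$ gravity}
In $f(R)$ gravity $b=0$ and $c=0$, so $\Delta=0$ and $B=0$. Every smooth model with $f(0)=0$ and $f'(0)>0$ therefore admits the wave, and all modes see the profile $K_{AS}$. Examples are the Starobinsky model \cite{sta} and the Hu-Sawicki model \cite{hu} with integer exponent greater than one. For these, the conclusion of Ref.~\cite{moh} survives the presence of radiation.

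When $a\neq0$, the condition $\Delta=0$ says that the Hessian of $F$ has rank one. For $F(R,\cG)$ it reads
\begin{equation}\label{MA}
F_{RR}F_{\cG\cG}-F_{R\cG}^2=0\qquad\text{at }R=\cG=0 .
\end{equation}
The eigenvalues of $B$ are $0$ and $\pm8|b|/(\sqrt3|a|)$. By Eq.~(\ref{Smat}), the corresponding modes see the profiles
\begin{equation}\label{three}
K_0=K_{AS},\qquad K_\pm=K_{AS}\pm\frac{4|b|}{\sqrt3\,|a|}\,\frac{p}{\pi r^2}\,\delta(u).
\end{equation}
For $b\neq0$, the last two belong to equal mixtures of a graviton and the scalar, and they are not proportional to $K_{AS}$. Their form is that of the eikonal phases found in Ref.~\cite{sstt} for a massless scalar and a heavy source. An example is $F=\frac12f(R+\beta\cG)$ with $f(0)=0$ and $f''(0)\neq0$, for which $|b/a|=|\beta|$. In contrast, $F=\frac12R+\frac12aR^2+bR\cG$ with $ab\neq0$ satisfies Eq.~(\ref{old}) but not Eq.~(\ref{crit}).

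\section{Gravitational waves in $\cF(\cG)$ gravity}
Now let $F=\frac12R+\cF(\cG,\cP)$ with $\cF(0)=0$. This is case (II), so $\Delta$ is the Hessian of $\cF$. For modified Gauss-Bonnet gravity with $\cF''(0)\neq0$, the wave is not admitted. By Eq.~(\ref{pol}), beyond $r_*$ the shock acts as a perfect polarizer: it transmits $e_2$ as in general relativity and removes $e_1$ completely, however small $\cF''(0)$ may be. For $\cF=c_1\cG^2+c_2\cP^2$ with $c_1c_2\neq0$, it removes both polarizations.

If the Hessian of $\cF$ vanishes, the linear theory is that of general relativity, and we must go to higher order. Let $\cF_N$, homogeneous of degree $N\geq3$, be the first nonlinear term in the Taylor series of $\cF$. Expand the solution in the amplitude $\alpha$ of the radiation, keeping $r_0$ fixed. Since $I_A=O(\alpha)$,
\[
F_A-F_A(0)=\alpha^{N-1}\partial_A\cF_N(\delta I)+O(\alpha^N),\qquad I_AF_A-\cF=O(\alpha^N).
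\]
The equations thus agree with those of general relativity through order $\alpha^{N-2}$. Take expansions in the two theories that coincide through this order. The difference of their coefficients of $\alpha^{N-1}$ obeys the linearized dust equations and Eq.~(\ref{lin}), with $\phi=0$ and $\chi_A=\partial_A\cF_N(\delta I)$. We keep only the first two components of all vectors and write $w_A=\delta_\epsilon\hat w_A(x)$. By Eqs.~(\ref{ten}) and (\ref{dI}), the tensor part $\psi^c$ of the difference satisfies
\begin{equation}\label{hi}
\square\psi^c=16\,\delta_\epsilon^N\,\partial_v^2J[\psi],\qquad
J[\psi]=\hat w_A\,(\partial_A\cF_N)\bigl(-8\hat w_1\cdot\partial_v^2\psi,\,-8\hat w_2\cdot\partial_v^2\psi\bigr),
\end{equation}
where $\square\psi=0$. The leading correction to general relativity is the solution in $L^2(dv\,d^2x)$ that vanishes at $u=0$.

Let $\pin(v,x)$ be a real packet whose Fourier transform in $v$ is smooth and compactly supported in $(k,x)$, away from $k=0$. The substitution (\ref{shift}) is a shift of $v$, so it commutes with $J$. The coefficients of the equation for $\hat\psi$, and all their transverse derivatives, are bounded uniformly in $\epsilon$. Differentiating that equation and using Gronwall's inequality bounds $\hat\psi$ in $H^4$. The equation then gives $\hat\psi-\pin=O(\epsilon)$ in $H^2\subset L^\infty$, uniformly in $u\in[0,\epsilon]$ and in $k$ on the support of the packet. Hence $J[\hat\psi]\to J[\pin]$ in $L^2(dv\,d^2x)$, uniformly in $u$, and the frequencies of these functions lie in a fixed bounded interval.

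Let $V_k$ be the unitary propagator of the shifted equation. Duhamel's formula gives
\[
\hat\psi^c(\epsilon)=8ik\int_0^\epsilon\delta_\epsilon(u)^N\,V_k(\epsilon,u)\,J[\hat\psi(u)]\,du .
\]
For each $k\neq0$, the preceding estimate and density show that $V_k(\epsilon,u)$ tends strongly to the identity, uniformly in $u$. By dominated convergence,
\begin{equation}\label{div}
\epsilon^{N-1}\hat\psi^c(\epsilon)\to-8\Bigl(\int_0^1m^Nds\Bigr)\partial_vJ[\pin]\qquad\text{in }L^2(dv\,d^2x).
\end{equation}
Outside the beam the vectors $\hat w_A=\omega e_A$ are independent. We can thus choose a packet for which the two arguments in Eq.~(\ref{hi}) take any prescribed values at one point, and so make $J[\pin]$ nonzero there. As $J[\pin]$ decays in $v$, the limit (\ref{div}) is then nonzero. Combining this with the case $N=2$, we obtain the following.

\emph{If $\cF$ is analytic and not linear, the impulsive limit is singular at a finite order in the radiation. For $N=2$ the first-order outgoing wave has no limit in norm. For $N\geq3$ the leading correction to the outgoing wave of general relativity diverges as $\epsilon^{1-N}$.}

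A linear $\cF$ is topological, so only general relativity escapes. The result applies to $\cF=\cG^N$ with integer $N\geq2$, and to the three cosmologically viable models of Ref.~\cite{dft} with their constant terms removed. All of these pass the test of Ref.~\cite{moh}. The powers $\cG^N$ with $0<N<1$, also listed there, lie outside our class: $\cF'$ is infinite on the pp-wave, so Eq.~(\ref{field}) is not defined on it.

\section{Discussion and conclusions}
We have extended the impulsive solution of Ref.~\cite{moh} to a particle moving through weak radiation, in all nonminimal $F(R,\cG,\cP)$ theories. The condition $F(0)=0$ is no longer sufficient, and Eq.~(\ref{crit}) replaces it. Theories with identical AS metrics fall into three classes. If $\Delta=0$ and $B=0$, radiation crosses the shock as in general relativity. If $\Delta=0$ and $B\neq0$, different modes see different profiles. If $\Delta\neq0$, part of the radiation is swept away. The geodesic deviation of test particles cannot tell these classes apart, and neither can linear waves on flat space, which depend on $a$ but not on $b$ or $c$.

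The determinant in Eq.~(\ref{MA}) is known from other settings. It controls the $k^4$ dispersion of cosmological perturbations \cite{dfs} and an extra ghost on spherical backgrounds \cite{dst}. Our criterion differs from its vanishing when $a=0$. The determinant is zero for every $\cF(\cG)$ model, although those with $\cF''(0)\neq0$ violate Eq.~(\ref{crit}). It is nonzero for $F=\frac12R+bR\cG$, which satisfies Eq.~(\ref{crit}) by case (III).

Our statements have two limitations. They concern the coefficients of the expansion in the amplitude of the radiation, which is made before the pulse is shrunk, so they neither construct nor exclude collisions at finite amplitude. They also take the action (\ref{action}) at face value, as Ref.~\cite{moh} does. If it is regarded as a truncated effective action, very short pulses lie beyond its cutoff \cite{cdmt}. It remains open whether the theories with $\Delta=0$ and $b\neq0$ have a regular impulsive limit at all orders.

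\end{document}
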